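\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHP}{RHP}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{The full soliton gas of the focusing nonlinear Schr\"odinger equation via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

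\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Grava, Jenkins, Zhang and Zhang which realizes the full soliton gas of the focusing nonlinear Schr\"odinger equation as a limit of $4N$-soliton solutions. The soliton matrices are unitary on the real axis, and the maximum principle turns this fact into a bound independent of $N$. Cauchy's formula then gives convergence and, with it, the solvability of the limit problem. No singular integral equation is used, and the error estimate improves from $N^{-1/2}$ to $N^{-1}$.
\end{abstract}

\tableofcontents

\section{Introduction and outline}

This note concerns limits of multi-soliton solutions of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{e:nls}
\ii u_t+\tfrac12u_{xx}+|u|^2u=0,\qquad (x,t)\in\R^2 .
\end{equation}
Such solutions are encoded by finitely many eigenvalues of the Zakharov--Shabat operator \cite{ZS} and their norming constants. When the eigenvalues accumulate on curves, the poles of the associated Riemann--Hilbert problem (RHP) merge into jumps, and the limit is called a soliton gas. Gases with one reflection coefficient were constructed in \cite{GGJM,GGJMM} for the KdV and modified KdV equations, and in \cite{BGO} for \eqref{e:nls}. A \emph{full} gas has two reflection coefficients, like the primitive potentials of \cite{DZZ}.

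Grava, Jenkins, Zhang and Zhang \cite{GJZZ} found that the RHP for step-like elliptic initial data has the form of a full gas problem whose bands meet the real axis. Their soliton-gas realization theorem \cite[Theorem~1.5]{GJZZ} obtains the reflectionless problem as a limit of $4N$-soliton problems with two interlacing families of poles. They credit the first construction of this type to unpublished work of Girotti, Jenkins and McLaughlin on the modified KdV equation. The realization theorem is the subject of this note. The direct and inverse scattering theorems of \cite{GJZZ}, which follow the earlier paper \cite{GJZZ0}, are neither used nor reproved here.

The proof in \cite{GJZZ} has three analytic steps. The jump matrices on loops around the poles are approximated by Gamma function asymptotics in several regimes. The limit problem is solved by Zhou's theory \cite{Zhou} on a self-intersecting contour, and its solution is argued to be bounded there. Finally, a small-norm argument in $L^2$ gives an error $\bigo(N^{-1/2})$. Small-norm or resolvent estimates also give the $\bigo(N^{-1})$ errors for other NLS gases in \cite{GMM,YGW1}. Full gases for other equations are treated in \cite{YGW2,YGJ,YGC}. To our knowledge, \cite{GJZZ} contains the only earlier proof of the theorem below.

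\paragraph{Statement of the result.}
Fix two disjoint closed segments $L_\alpha=[\kappa_\alpha,z_\alpha]$, $\alpha=1,2$, with $\kappa_\alpha\in\R$ and $z_\alpha\in\C^+$. Let $\Sigma$ be their union with their complex conjugates, all oriented upward. Put
\[
w_\alpha(z)=\frac{z-\kappa_\alpha}{z_\alpha-\kappa_\alpha},\qquad
\Phi_\alpha(z)=\Big(\frac{z-\kappa_\alpha}{z-z_\alpha}\Big)^{1/2},\qquad
\theta(z;x,t)=\ii tz^2+\ii xz,
\]
where $\Phi_\alpha$ is analytic off $L_\alpha$ and $\Phi_\alpha(\infty)=1$. We surround $L_\alpha\setminus\{\kappa_\alpha\}$ by the circular sectors
\[
\Omega^{(\alpha)}_\eps=\{z:\ 0<|w_\alpha(z)|<1+\eps,\ |\arg w_\alpha(z)|<\eps\},\qquad
\Omega_\eps=\Omega^{(1)}_\eps\cup\Omega^{(2)}_\eps .
\]

\begin{assumption}\label{ass}
For some $\eps_0>0$, so small that the two sectors $\Omega^{(\alpha)}_{\eps_0}$ lie in $\C^+$ and have disjoint closures, the functions $C$ and $D$ are analytic in $\Omega_{\eps_0}$. They satisfy $|C(z)|+|D(z)|\le \mathrm{const}\,|z-\kappa_\alpha|$ in $\Omega^{(\alpha)}_{\eps_0}$, and $1+CD\neq0$ on the segments.
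\end{assumption}

This is the hypothesis of \cite[Section~4]{GJZZ}, with the shape of the neighbourhood at $\kappa_\alpha$ made explicit: the loops used there lie in the domain of $C,D$ and leave $\kappa_\alpha$ at a positive angle from $L_\alpha$.

For $N\ge1$ and $j=1,\dots,N$ we place eigenvalues on each $L_\alpha$ at
\[
\lambda_j=\kappa_\alpha+\frac jN(z_\alpha-\kappa_\alpha),\qquad
\mu_j=\kappa_\alpha+\frac{j-\frac12}{N}(z_\alpha-\kappa_\alpha).
\]
Here and below the index $\alpha$ is dropped when we work on or near one segment. The norming constants are those of \cite{GJZZ}:
\begin{equation}\label{e:norming}
c_j=-C(\lambda_j)\Res_{\lambda_j}B_N,\qquad
\chi_j=-\frac{D(\mu_j)}{1+C(\mu_j)D(\mu_j)}\Res_{\mu_j}\frac1{B_N},\qquad
B_N(z)=\prod_{j=1}^N\frac{z-\mu_j}{z-\lambda_j}.
\end{equation}
To each of the $8N$ points $p=\lambda_j,\mu_j,\bar\lambda_j,\bar\mu_j$ we attach a nilpotent matrix,
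\[
n_{\lambda_j}=\begin{pmatrix}0&0\\c_j\e^{2\theta(\lambda_j)}&0\end{pmatrix},\qquad
n_{\mu_j}=\begin{pmatrix}0&\chi_j\e^{-2\theta(\mu_j)}\\0&0\end{pmatrix},\qquad
n_{\bar p}=-n_p^\dagger ,
\]
where $\dagger$ is the conjugate transpose.

\begin{RHP}[$4N$ solitons]\label{rhp:N}
Find a rational $2\times2$ matrix $M_N(z)=M_N(z;x,t)$ such that:
\begin{enumerate}
\item $M_N(z)=I+\bigo(z^{-1})$ as $z\to\infty$.
\item $M_N$ has at most simple poles at the $8N$ points $p$, no other poles, and
\[
\Res_{z=p}M_N(z)=\lim_{z\to p}M_N(z)n_p .
\]
\end{enumerate}
\end{RHP}

The $4N$-soliton solution of \eqref{e:nls} is $u_N=2\ii\lim_{z\to\infty}z(M_N)_{12}$; see \cite[Appendix~B]{BJM}. The limit problem is the RHP of \cite{GJZZ} with $\rho=0$ and no discrete spectrum. Subscripts $+$ and $-$ denote boundary values from the left and right, and $\sigma_2,\sigma_3$ are the Pauli matrices.

\begin{RHP}[Full gas]\label{rhp:gas}
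Given $r_1,r_2$ on the open segments, find a $2\times2$ matrix $M(z)=M(z;x,t)$ such that:
\begin{enumerate}
\item $M$ is analytic in $\C\setminus\Sigma$, and $M(z)=I+\bigo(z^{-1})$ as $z\to\infty$.
\item $\overline{M(\bar z)}=\sigma_2M(z)\sigma_2$.
\item On the interior of $L_\alpha$, $M$ has continuous boundary values with $M_+=M_-V$, where
\begin{equation}\label{e:V}
V=\frac1{1+r_1r_2}\begin{pmatrix}1-r_1r_2&2\ii r_2\e^{-2\theta}\\ 2\ii r_1\e^{2\theta}&1-r_1r_2\end{pmatrix}.
\end{equation}
By symmetry the jump on the conjugate segments is $\sigma_2\overline{V(\bar z)}\sigma_2$.
\item $M$ is bounded near $\kappa_\alpha$. Near $z_\alpha$ its first column is $\bigo(|z-z_\alpha|^{-1/2})$ and its second column is bounded.
\end{enumerate}
\end{RHP}

Condition 4 is not written out in \cite{GJZZ}. It is part of what we prove about the limit, and it fixes the class in which the solution is unique.

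\begin{theorem}[Soliton-gas realization]\label{thm}
Let $C,D$ satisfy Assumption~\ref{ass}, and set
\begin{equation}\label{e:r}
r_1=-\ii\,C\,\Phi_{\alpha,-},\qquad r_2=\frac{\ii\,D\,\Phi_{\alpha,+}^{-1}}{1+CD}\qquad\text{on }L_\alpha .
\end{equation}
For all $(x,t)\in\R^2$ and $N\ge1$, RHP~\ref{rhp:N} has a unique solution $M_N$ and RHP~\ref{rhp:gas} has a unique solution $M$. Moreover,
\begin{equation}\label{e:rate}
M_N(z;x,t)=M(z;x,t)+\bigo(N^{-1}),
\end{equation}
uniformly for $z$ in compact subsets of $(\C\cup\{\infty\})\setminus\Sigma$ and $(x,t)$ in compact subsets of $\R^2$. The function $u=2\ii\lim_{z\to\infty}zM_{12}$ is a smooth solution of \eqref{e:nls}, and each partial derivative of $u_N-u$, of any order $\geq0$, is $\bigo(N^{-1})$ locally uniformly.
\end{theorem}

In \cite{GJZZ}, formula \eqref{e:r} is printed without the subscripts $\pm$. They matter, because $\Phi_{\alpha,-}=-\Phi_{\alpha,+}$; see Remark~\ref{rem:sign}.

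The new step is Proposition~\ref{prop:bound}, which bounds $M_N$ before anything is known about the limit. Let $A$ be the maximum of $\|M_N\|$ on a loop around the poles. Since $M_N$ is unitary on $\R$, it is at most $A^\vartheta$ on a larger loop, with $\vartheta<1$. Multiplication by a bounded matrix removes the poles, so the maximum principle carries this estimate back to the smaller loop. Thus $A\le\mathrm{const}\cdot A^\vartheta$, and $A$ is bounded.

The other ingredients are known. The matrix that removes the poles and the computation of the limiting jump come from \cite{GJZZ}, and pole removal by interpolation goes back to \cite{KMM}. The product $M(z)M(\bar z)^\dagger$ is the familiar device behind the vanishing lemma \cite{Zhou}; we apply it only to rational functions. The bound by $A^\vartheta$ is the classical two-constants theorem. Infinite-soliton limits for KdV were obtained from uniform bounds, by other methods, in \cite{Mar,GKZ}.

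Section~\ref{s:finite} solves the finite problem and removes its poles. Section~\ref{s:bound} proves the uniform bound, and Section~\ref{s:limit} passes to the limit. The assertions about $u$ are checked in the Appendix.

\section{Meromorphic Riemann--Hilbert problem}\label{s:finite}

We use the operator norm for matrices. A $2\times2$ matrix $X$ with $\det X=1$ satisfies $\|X^{-1}\|=\|X\|\ge1$. Throughout, $0<\eps<\eps_0/2$ and $(x,t)$ ranges over a fixed compact set. The letter $K$ denotes constants which may depend on $\eps$, on this set and on the data, but not on $N$. We write $\Gamma_\eps=\partial\Omega_\eps$, oriented counterclockwise, and $\cl$ for closure.

\subsection{Solvability and symmetry}

\begin{lemma}\label{lem:finite}
RHP~\ref{rhp:N} has a unique solution, which is smooth in $(x,t)$. It satisfies $\det M_N=1$ and $\overline{M_N(\bar z)}=\sigma_2M_N(z)\sigma_2$, and it is unitary for $z\in\R$.
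\end{lemma}

\begin{proof}
Let $F(z)=F_\infty+\sum_pR_p/(z-p)$. Since $n_p^2=0$, the residue conditions for $F$ are equivalent to the square linear system
\begin{equation}\label{e:system}
R_p=\Big(F_\infty+\sum_{q\ne p}\frac{R_q}{p-q}\Big)n_p
\end{equation}
for the entries of the $R_p$. They imply that
\begin{equation}\label{e:local}
F(z)=H_p(z)\Big(I+\frac{n_p}{z-p}\Big),\qquad H_p\text{ analytic at }p .
\end{equation}
Because $n_{\bar p}^\dagger=-n_p$, we also have $F(\bar z)^\dagger=\big(I-\frac{n_p}{z-p}\big)H_{\bar p}(\bar z)^\dagger$ near $p$. The two singular factors are inverse to each other and have determinant one. Hence $F(z)F(\bar z)^\dagger$ and $\det F(z)$ have no poles, and
\[
F(z)F(\bar z)^\dagger=F_\infty F_\infty^\dagger,\qquad \det F(z)=\det F_\infty .
\]
If $F_\infty=0$, the first identity shows that $F$ vanishes on $\R$, so all $R_p$ vanish. Thus \eqref{e:system} is uniquely solvable, with a solution smooth in $(x,t)$. For $F_\infty=I$ we obtain $\det M_N=1$ and $M_N(\bar z)^\dagger=M_N(z)^{-1}=\sigma_2M_N(z)^{\mathsf T}\sigma_2$. This gives both the unitarity and the symmetry.
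\end{proof}

\subsection{Removal of the poles}

For a scalar function $f$ define the matrix, of determinant one,
\[
\mathcal T[f]=\begin{pmatrix}1&Df^{-1}\e^{-2\theta}\\ Cf\e^{2\theta}&1+CD\end{pmatrix}.
\]
In $\Omega^{(\alpha)}_{\eps_0}$ we set
\[
T_N=\mathcal T[B_N],\qquad T=\mathcal T[\Phi],\qquad P_N=M_NT_N .
\]

\begin{lemma}\label{lem:P}
$P_N$ is analytic in $\Omega_{\eps_0}$ and continuous on $\cl\Omega_{2\eps}$, and $\det P_N=1$.
\end{lemma}

\begin{proof}
If $a,b$ are the columns of $M_N$, the columns of $P_N$ are
\[
a+CB_N\e^{2\theta}b,\qquad DB_N^{-1}\e^{-2\theta}a+(1+CD)b .
\]
At $\lambda_j$ the vectors $b$ and $B_N^{-1}a$ are analytic. So the second column is analytic, and the first has at most a simple pole with residue $(c_j+C\Res B_N)\e^{2\theta}b$. At $\mu_j$ the vectors $a$ and $B_Nb$ are analytic. So the first column is analytic, and the second has at most a simple pole with residue $\big(D\Res B_N^{-1}+(1+CD)\chi_j\big)\e^{-2\theta}a$. Both residues vanish by \eqref{e:norming}. Finally $T_N\to I$ at $\kappa_\alpha$, since $B_N$ is finite and nonzero there.
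\end{proof}

The next lemma rests on the telescoping familiar from Wallis' product.

\begin{lemma}\label{lem:T}
For $z\in\Omega^{(\alpha)}_{\eps_0}\setminus\Omega^{(\alpha)}_\eps$ and $w=w_\alpha(z)$,
\begin{equation}\label{e:Tpoint}
\|T_N-T\|\le\frac{K|w|^{1/2}}{1+N|w|},\qquad \|T_N\|\le K .
\end{equation}
In particular
\begin{equation}\label{e:TL1}
\int_{\Gamma_\eps}\|T_N-T\|\,|\dd z|\le\frac KN .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_0=\kappa_\alpha$ and $\zeta_j=2Nw-(2j-1)$. Then
\begin{equation}\label{e:wallis}
\frac{\Phi^2}{B_N^2}=\prod_{j=1}^N\frac{(z-\lambda_{j-1})(z-\lambda_j)}{(z-\mu_j)^2}=\prod_{j=1}^N(1-\zeta_j^{-2}).
\end{equation}
Off $L_\alpha$ we have $\zeta_j\notin[-1,1]$, so the principal root $q_j=(1-\zeta_j^{-2})^{1/2}$ is analytic there and has positive real part. Comparing at infinity gives $\Phi/B_N=\prod_j q_j$. Also $|q_j-1|\le|q_j^2-1|=|\zeta_j|^{-2}$.

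For our $z$, either $|\arg w|\ge\eps$ or $|w|\ge1+\eps$. In both cases there is $c=c(\eps)>0$ with $|w-s|\ge c(|w|+s)$ for all $s\in[0,1]$. Hence $|\Phi|=|w/(w-1)|^{1/2}$ is comparable to $|w|^{1/2}$, and
\[
|\zeta_j|\ge c(N|w|+j),\qquad |\zeta_j^2-1|\ge c^2(N|w|+j)(N|w|+j-1).
\]
The first inequality gives $\sum_j|\zeta_j|^{-2}\le K/(1+N|w|)$, and therefore
\begin{equation}\label{e:ratio}
\Big|\frac{\Phi}{B_N}-1\Big|\le\exp\Big(\sum_j|\zeta_j|^{-2}\Big)-1\le\frac K{1+N|w|}.
\end{equation}
The second inequality and \eqref{e:wallis} give
\[
|B_N|^2\le|\Phi|^2\prod_{j=1}^N\Big(1+\frac1{|\zeta_j^2-1|}\Big)
\le K|w|\Big(1+\frac K{N|w|}\Big)\prod_{j\ge2}\Big(1+\frac K{j(j-1)}\Big)\le K .
\]
Multiplying \eqref{e:ratio} by $|B_N|$ and by $|\Phi|^{-1}$ we find
\[
|B_N-\Phi|\le\frac{K}{1+N|w|},\qquad |B_N^{-1}-\Phi^{-1}|\le\frac{K|w|^{-1/2}}{1+N|w|}.
\]
Since $|C|+|D|\le K|w|$, the first bound in \eqref{e:Tpoint} follows. The second follows from it, because $T$ is bounded on this set. Finally $\|T_N-T\|\le KN^{-1}|w|^{-1/2}$, and $|w|^{-1/2}$ is integrable on $\Gamma_\eps$.
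\end{proof}

\section{Maximum principle argument}\label{s:bound}

We use two textbook facts \cite[Chapters~3 and~4]{Ran} about a plane domain bounded by finitely many lines, rays, segments and circular arcs.
\begin{itemize}
\item A subharmonic function which is bounded above, and has $\limsup\le0$ at all but finitely many boundary points, is $\le0$.
\item For piecewise constant boundary data with values in $\{0,1\}$, there is a harmonic function with values in $[0,1]$ which attains the data at their points of continuity.
\end{itemize}
Let $G=\C^+\setminus\cl\Omega_\eps$, a connected open set. Let $\omega$ be the harmonic function in $G$, with $0\le\omega\le1$, whose boundary values away from $\kappa_1,\kappa_2$ are $1$ on $\Gamma_\eps$ and $0$ on $\R$. It depends only on the segments and on $\eps$.

\begin{lemma}\label{lem:omega}
The supremum $\vartheta$ of $\omega$ over $\Gamma_{2\eps}\setminus\{\kappa_1,\kappa_2\}$ is less than $1$.
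\end{lemma}

\begin{proof}
By the strong maximum principle $\omega<1$ in $G$, so only the approach to $\kappa_\alpha$ needs attention. For small $r_0$, the set $G\cap\{|z-\kappa_\alpha|<r_0\}$ consists of two sectors. In either one take polar coordinates $0<r<r_0$, $0<\varphi<\beta$, with $\varphi=0$ on $\R$ and $\varphi=\beta<\pi$ on $\Gamma_\eps$. Then
\[
\omega\le\frac\varphi\beta+\frac{r\cos(\varphi-\beta/2)}{r_0\cos(\beta/2)},
\]
because the right side is harmonic and nonnegative, and is at least $1$ where $\varphi=\beta$ or $r=r_0$. On $\Gamma_{2\eps}$ we have $\varphi=\beta-\eps$, so along it $\limsup_{r\to0}\omega\le1-\eps/\beta<1$.
\end{proof}

Let $E_\eps$ be the set of points $z$ such that neither $z$ nor $\bar z$ belongs to $\cl\Omega_\eps$.

\begin{proposition}\label{prop:bound}
For all $N\ge1$ we have $\|M_N\|\le K$ on $\cl E_\eps$ and $\|P_N\|\le K$ on $\cl\Omega_\eps$.
\end{proposition}

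\begin{proof}
Let $A=\max_{\Gamma_\eps}\|M_N\|$. Then $1\le A<\infty$, since $M_N$ has no pole on $\Gamma_\eps$. The function $\log\|M_N\|$ is bounded in $G$. It is subharmonic, being the supremum of $\log|\eta^\dagger M_N\xi|$ over unit vectors $\xi,\eta$. It vanishes on $\R$ by Lemma~\ref{lem:finite}. The maximum principle applied to $\log\|M_N\|-\omega\log A$ gives
\begin{equation}\label{e:two}
\|M_N\|\le A^{\omega}\quad\text{in }G .
\end{equation}
By Lemma~\ref{lem:T} there is $K_1$, independent of $N$, such that $\|T_N\|=\|T_N^{-1}\|\le K_1$ on $\Gamma_\eps\cup\Gamma_{2\eps}$. By \eqref{e:two} and Lemma~\ref{lem:omega}, $\|P_N\|\le K_1A^\vartheta$ on $\Gamma_{2\eps}$. By Lemma~\ref{lem:P} and the maximum principle, the same bound holds on all of $\cl\Omega_{2\eps}$, which contains $\Gamma_\eps$. Therefore
\[
A=\max_{\Gamma_\eps}\|P_NT_N^{-1}\|\le K_1^2A^\vartheta,\qquad\text{that is,}\qquad A\le K_1^{2/(1-\vartheta)} .
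\]
This bounds $P_N$. By \eqref{e:two} it bounds $M_N$ on $\cl G$, and the symmetry extends that bound to $\cl E_\eps$.
\end{proof}

\section{Full soliton gas: proof of Theorem~\ref{thm}}\label{s:limit}

\subsection{Large-$N$ limit}

\begin{proposition}\label{prop:cauchy}
For $N'\ge N\ge1$ and $z\in E_\eps$,
\[
\|M_N(z)-M_{N'}(z)\|\le\frac{K}{N\dist(z,\partial E_\eps)} .
\]
\end{proposition}

\begin{proof}
The rational matrix $Q=M_NM_{N'}^{-1}-I$ vanishes at infinity and has no real poles. So $Q=Q^++Q^-$, where $Q^\pm$ is the sum of its principal parts in $\C^\pm$, and the symmetry gives $Q^-(z)=\sigma_2\overline{Q^+(\bar z)}\sigma_2$. The poles of $Q^+$ lie in $\Omega_\eps$. On $\Gamma_\eps$ we have
\[
Q=\big(P_NP_{N'}^{-1}-I\big)+M_N(T_{N'}-T_N)P_{N'}^{-1},
\]
and the first term is analytic in $\Omega_\eps$ and continuous on its closure. Hence, for $z\in E_\eps$,
\[
Q^+(z)=\frac1{2\pi\ii}\oint_{\Gamma_\eps}\frac{Q(s)}{z-s}\,\dd s
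=\frac1{2\pi\ii}\oint_{\Gamma_\eps}\frac{\big(M_N(T_{N'}-T_N)P_{N'}^{-1}\big)(s)}{z-s}\,\dd s .
\]
By Proposition~\ref{prop:bound} and \eqref{e:TL1}, $\|Q^\pm(z)\|\le K/(N\dist(z,\partial E_\eps))$. It remains to write $M_N-M_{N'}=QM_{N'}$ and to use Proposition~\ref{prop:bound} once more.
\end{proof}

Every compact subset of $(\C\cup\{\infty\})\setminus\Sigma$ lies in $E_\eps\cup\{\infty\}$ for small $\eps$. So $M=\lim M_N$ exists, is analytic off $\Sigma$, and satisfies \eqref{e:rate}. It inherits $\det M=1$ and conditions 1 and 2 of RHP~\ref{rhp:gas}, and it is bounded on each $\cl E_\eps\setminus\{\kappa_1,\kappa_2\}$.

\subsection{The limit solves the gas problem}

Fix $\eps$. The $P_N$ are analytic and uniformly bounded in $\Omega_\eps$. They converge to $MT$ off the segments, by Lemma~\ref{lem:T} with smaller values of $\eps$. By Vitali's theorem they converge throughout $\Omega_\eps$ to a bounded analytic matrix $P$, with $\det P=1$. Thus
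\begin{equation}\label{e:MPT}
M=PT^{-1}=P\begin{pmatrix}1+CD&-D\Phi^{-1}\e^{-2\theta}\\-C\Phi\e^{2\theta}&1\end{pmatrix}
\qquad\text{in }\Omega^{(\alpha)}_\eps\setminus L_\alpha .
\end{equation}
This formula gives the behaviour at $z_\alpha$ required in condition 4. Near $\kappa_\alpha$ the functions $C\Phi$ and $D\Phi^{-1}$ are bounded. So $M$ is bounded there inside the sector, and by symmetry inside its conjugate; we already know that it is bounded outside them. This proves condition 4.

On the interior of $L_\alpha$, formula \eqref{e:MPT} gives continuous boundary values with $M_+=M_-T_-T_+^{-1}$. Since $\Phi_-=-\Phi_+$,
\begin{equation}\label{e:jump}
T_-T_+^{-1}=\begin{pmatrix}1+2CD&-2D\Phi_+^{-1}\e^{-2\theta}\\-2C(1+CD)\Phi_+\e^{2\theta}&1+2CD\end{pmatrix}.
\end{equation}
By \eqref{e:r}, $r_1=\ii C\Phi_+$ and $r_1r_2=-CD/(1+CD)$, so $(1+r_1r_2)^{-1}=1+CD$. Substitution in \eqref{e:V} shows that $V=T_-T_+^{-1}$. This proves condition 3.

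\subsection{Uniqueness}

Let $\widetilde M$ be any solution of RHP~\ref{rhp:gas}. Since $VT_+=T_-$, the matrix $\widetilde MT$ has no jump on the interior of $L_\alpha$. By condition 4 it is $\bigo(|z-z_\alpha|^{-1/2})$ at $z_\alpha$, so it is analytic in $\Omega_\eps$. There $\widetilde MM^{-1}=(\widetilde MT)P^{-1}$. Hence $\widetilde MM^{-1}$ is analytic in $\C^+$, and by symmetry in $\C\setminus\{\kappa_1,\kappa_2\}$. It is bounded near $\kappa_1,\kappa_2$ and tends to $I$ at infinity, so it equals $I$.

Together with the Appendix, this proves Theorem~\ref{thm}.\qed

\begin{remark}\label{rem:sign}
The matrix \eqref{e:jump} is also the limiting jump found in \cite[Section~4]{GJZZ}. If the same boundary value of $\Phi$ were used in both formulas \eqref{e:r}, the diagonal of \eqref{e:V} would be $(1+2CD)^{-1}$ instead of $1+2CD$. So the subscripts in \eqref{e:r} are needed. The problem with $\Phi_+$ in both formulas is defined when $1+2CD\ne0$ on the segments, and it is a soliton limit too: apply Theorem~\ref{thm} to the pair $-C$, $D/(1+2CD)$, with a smaller $\eps_0$.
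\end{remark}

\begin{remark}
The jump can be moved from $L_\alpha$ to a curved band with the same endpoints, provided that $C,D$ continue analytically up to the band and $1+CD\neq0$ on it. Indeed, $P=MT$ continues with them, and one uses \eqref{e:MPT} with $\Phi$ cut along the band. This changes neither $M$ near infinity nor $u$.
\end{remark}

\appendix
\section{Convergence of the potentials}

Write $M_N=I+\sum_{k\ge1}m_k^{(N)}z^{-k}$ at infinity. By \eqref{e:rate} and Cauchy's formula on a large circle, each $m_k^{(N)}$ converges at the rate $N^{-1}$, locally uniformly in $(x,t)$. In particular $u_N=2\ii\,(m_1^{(N)})_{12}=u+\bigo(N^{-1})$.

For the derivatives we use the usual dressing argument. The matrix $\Psi=M_N\e^{-\theta\sigma_3}$ satisfies the residue conditions with $n_p$ replaced by its value at $x=t=0$. By the factorization \eqref{e:local} for $\Psi$, the matrices $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are entire. Letting $[\,\cdot\,]_{<0}$ denote the negative powers in the expansion at infinity, we get
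\[
\partial_xM_N=\ii\big[zM_N\sigma_3M_N^{-1}\big]_{<0}M_N,\qquad
\partial_tM_N=\ii\big[z^2M_N\sigma_3M_N^{-1}\big]_{<0}M_N .
\]
Compare coefficients and iterate. Every partial derivative of $u_N$ is then a polynomial, independent of $N$, in the entries of finitely many $m_k^{(N)}$. It therefore converges locally uniformly at the rate $N^{-1}$. So $u$ is smooth, the derivatives of $u_N-u$ are $\bigo(N^{-1})$, and \eqref{e:nls} passes from $u_N$ to $u$.

\end{document}
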